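\documentclass{elsarticle}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{times,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\myem}[1]{{\textbf{\textit{#1}}}}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cls}{\mathcal{C}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Recognising subgraphs of minimal Cayley graphs\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a Cayley graph minimal if none of its generators can be expressed in terms of the others. The problem of describing the finite subgraphs of minimal Cayley graphs goes back to Babai in 1978. We prove that there is no effective description: no algorithm recognises these subgraphs, whether the groups are required to be finite or not, even among graphs of maximum degree at most 8. Moreover, we construct a finite graph that lies in an infinite minimal Cayley graph but in no finite one. Both results follow from a construction which converts any finite presentation, together with a word that must not vanish, into an unlabelled graph.
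\end{abstract}

\maketitle

\section{Introduction and results}

A generating set $C$ of a group $G$ is \myem{minimal} if $c\notin\grp{C\setminus\{c\}}$ for every $c\in C$. The \myem{Cayley graph} $\Cay(G,C)$ is the simple undirected graph with vertex set $G$ and edges $\{g,gc\}$, where $g\in G$ and $c\in C$. We call this graph \myem{minimal} if $C$ is minimal.

Let $X$ be a finite simple graph. An \myem{embedding} of $X$ in $G$ consists of a minimal generating set $C$ of $G$ and an injective map $f\colon V(X)\to G$ that takes edges of $X$ to edges of $\Cay(G,C)$. The embedding is \myem{induced} if $f$ also takes non-edges to non-edges. Note that $X$ carries no labels or orientations, and that neither $C$ nor its size is prescribed.

Without minimality there would be no restriction on $X$, since every finite graph is an induced subgraph of a Cayley graph of every sufficiently large group \cite{BS85}. Babai \cite{Bab78} found that minimality changes this, and began the study of which graphs can occur; see also \cite{Bab95}. He observed that the edges of any such graph can be coloured so that each colour appears at most twice at a vertex and no colour appears exactly once on a cycle. This excludes, for example, $K_4$ with an edge removed. Spencer \cite{Spe83} then proved that there are excluded graphs of arbitrarily large girth. More recently, Garc\'ia-Marco and Knauer \cite{GK24} studied colourings of minimal Cayley graphs, and Knauer and Soto G\'omez \cite{KS25} gave further graphs that do and do not occur in them.

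These results give necessary conditions and families of examples, but no characterisation. To our knowledge, it was also unknown whether infinite groups admit any finite graphs that finite groups do not. We show that they do, and that no effective characterisation exists in either setting.

\begin{theorem}\label{t:main}
The following hold for finite graphs of maximum degree at most $8$.
\begin{enumerate}
\item[\rm 1)] There is such a graph which has an induced embedding in an infinite group, but no embedding in a finite group.
\item[\rm 2)] No algorithm decides whether such a graph embeds in a finite group. This remains true if the input is guaranteed to have an induced embedding in some group.
\item[\rm 3)] No algorithm decides whether such a graph embeds in any group at all.
\end{enumerate}
Parts {\rm 2)} and {\rm 3)} also hold for induced embeddings.
\end{theorem}

We deduce Theorem~\ref{t:main} from a more precise statement. Throughout the paper, $\cls$ denotes any one of three classes: all groups, all finite groups, or all finite soluble groups.

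\begin{theorem}\label{t:transfer}
Given a finite presentation $\Gamma=\grp{A\mid R}$ and a word $w$ in its generators, one can construct a finite graph $X(\Gamma,w)$ of maximum degree at most $8$ such that, for each choice of $\cls$, the following are equivalent.
\begin{enumerate}
\item[\rm a)] $X(\Gamma,w)$ embeds in a group in $\cls$.
\item[\rm b)] $X(\Gamma,w)$ has an induced embedding in a group in $\cls$.
\item[\rm c)] There is a homomorphism $\theta$ from $\Gamma$ to a group in $\cls$ with $\theta(w)\ne1$.
\end{enumerate}
\end{theorem}

Related results are known for labelled structures. Hirsch and Jackson \cite{HJ12} used Higman's group, and Dietrich and Wanless \cite{DW18} used Baumslag's group, to obtain partial multiplication tables that need an infinite group. Bridson and Wilton \cite{BW17} proved undecidability for finite completions of systems of partial permutations. In those problems the input says which entries represent the same group element, and relations such as $xy=z$ are allowed. Here the input says nothing of the kind, and a relation $xy=z$ between distinct generators is exactly what minimality forbids. Our main task is to overcome these two obstacles.

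\section{The colouring defined by a minimal generating set}

Let $C$ be a minimal generating set of $G$. Then $1\notin C$, and no two distinct elements of $C$ are mutually inverse. Hence each edge $\{g,h\}$ of $\Cay(G,C)$ determines a unique $c\in C$ with $g^{-1}h=c^{\pm1}$, which we call its \myem{colour}. At most two edges of colour $c$ meet at a vertex. As in \cite{Bab78}, no colour occurs exactly once on a cycle, because it would then be a product of the other colours and their inverses.

The next lemma shows how an unlabelled graph can force two distant edges to have the same colour.

\begin{lemma}\label{l:colour}
Let $\Cay(G,C)$ be minimal, and let $N$ be the subgroup generated by the elements of order $3$ in $C$.
\begin{enumerate}
\item[\rm 1)] The edges of a triangle all have the same colour, and this colour has order $3$.
\item[\rm 2)] No edge of a subgraph $K_{2,3}$ has a colour of order $3$.
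\item[\rm 3)] Let $\{g,h\}$ and $\{g',h'\}$ be edges whose colours do not have order $3$. If $gN=g'N$ and $hN=h'N$, then the two edges have the same colour.
\end{enumerate}
\end{lemma}

\begin{proof}
1) No colour occurs exactly once, so there is a single colour $c$, and $c^{\pm1}c^{\pm1}c^{\pm1}=1$. Since $c\ne1$, it has order 3.

2) View $K_{2,3}$ as three paths of length 2 from $g$ to $h$, and suppose that a colour $c$ of order 3 occurs on it. If both edges of some path have colour $c$, then $g^{-1}h$ is a nontrivial element of $\grp{c}$, so $g$ and $h$ are joined by an edge of colour $c$. By 1), all five vertices then lie in $g\grp{c}$, which is impossible.

Thus $c$ occurs at most once on each path. Put $H=\grp{C\setminus\{c\}}$. Some path contains $c$ exactly once, so $g^{-1}h\notin H$, and hence every path contains $c$ exactly once. Two of the three edges of colour $c$ meet at $g$ or at $h$; by symmetry we may assume that they meet at $g$. Then $ck=g^{-1}h=c^{-1}k'$ for some $k,k'\in H$. This gives $c^2\in H$, and so $c\in H$, a contradiction.

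3) Let the colours be $c$ and $c'$. Writing $g'=gn$ and $h'=hn'$ with $n,n'\in N$, we obtain $(c')^{\pm1}=n^{-1}c^{\pm1}n'$. If $c\ne c'$, then the right-hand side lies in $\grp{C\setminus\{c'\}}$, because $c'$ does not have order 3. This contradicts minimality.
\end{proof}

To construct embeddings, we need to write arbitrary group elements as values of one fixed word whose exponent sums are all zero. We use the word
\begin{equation}\label{e:word}
W(a_1,a_2,a_3,a_4)=a_1a_2a_3a_4\,a_2^{-1}a_1^{-1}a_4^{-1}a_3^{-1}.
\end{equation}
The proof of the following lemma uses standard wreath product arguments, cf.~\cite{NN59}.

\begin{lemma}\label{l:wreath}
Let $p\in\{2,3\}$. Every $K\in\cls$ is a subgroup of some $K^*\in\cls$ such that each $g\in K$ equals $W(a_1,a_2,a_3,a_4)$ for some $a_i\in K^*$ with $a_i^p=1$.
\end{lemma}

\begin{proof}
Let $Z=\Z/|K|\Z$ if $K$ is finite, and $Z=\Z$ otherwise. Form the unrestricted wreath product $H=K^Z\rtimes\grp{\sigma}$, where $\grp{\sigma}\cong Z$ and $(\sigma\alpha\sigma^{-1})(j)=\alpha(j-1)$. Identify $K$ with the constant functions. Given $g\in K$, the function $\alpha(j)=g^j$ is well defined and satisfies $\alpha\sigma\alpha^{-1}\sigma^{-1}=g$.

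Now let $K^*=H^3\rtimes S_3$, and identify $H$ with the first factor of $H^3$. Then $K^*\in\cls$. Put $\pi=(1\,2)$ and $\rho=(1\,3)$ if $p=2$, and put $\pi=\rho=(1\,2\,3)$ if $p=3$. Define
\[
a_1=(\alpha,\alpha^{-1},1)\pi,\quad a_2=\pi^{-1},\quad
a_3=(\sigma,1,\sigma^{-1})\rho,\quad a_4=\rho^{-1}.
\]
The entries of $(\alpha,\alpha^{-1},1)$ commute and have trivial product over each cycle of $\pi$, so $a_1^p=1$. Similarly $a_3^p=1$. Finally, $W(a_1,a_2,a_3,a_4)$ is the commutator of $a_1a_2=(\alpha,\alpha^{-1},1)$ and $a_3a_4=(\sigma,1,\sigma^{-1})$, namely $(\alpha\sigma\alpha^{-1}\sigma^{-1},1,1)=g$.
\end{proof}

\section{The graph defined by a pattern}

A \myem{pattern} $L$ is a nonempty finite simple graph of maximum degree at most 2 whose edges are labelled by elements of a set $Y$, with every label in use. A \myem{realisation} of $L$ in a group $K$ consists of an injective map $\phi\colon V(L)\to K$ and elements $z_y\in K$ with $z_y^2=1$, for $y\in Y$, such that
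\[
\phi(u)z_y=\phi(v)\qquad\text{whenever $uv$ is an edge with label $y$.}
\]
Injectivity forces $z_y\ne1$. We impose no independence condition on the $z_y$, and they need not even be distinct. In this section we remove the labels from $L$ without losing the information that they carry.

To \myem{tie} a vertex $p$ to a vertex $q$ means to add fifteen new \myem{interior} vertices $p_1,\dots,p_7,q_1,\dots,q_8$, together with the eight triangles $p_{j-1}p_jq_j$ for $1\le j\le8$, where $p_0=p$ and $p_8=q$. A tie raises the degree of each of its ends by 2.

The \myem{graph defined by $L$}, denoted $X(L)$, is built in four steps.
\begin{enumerate}
\item[1)] Start with the vertices of $L$, which we call \myem{hubs}, and no edges.
\item[2)] For each edge $e=uv$ of $L$, add three \myem{middle} vertices $e_1,e_2,e_3$ and join each of them to both $u$ and $v$. These five vertices span a $K_{2,3}$.
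\item[3)] For each hub $v$, add a \myem{spare} vertex $v^*$ and tie $v$ to $v^*$. List the spare vertices in any order, and tie each one to the next.
\item[4)] For each $y\in Y$, list in any order the vertices $e_1$ and $e_2$ for all edges $e$ with label $y$, and tie each one to the next.
\end{enumerate}
The graph $X(L)$ is connected. Its hubs have degree at most 8, its middle and spare vertices have degree at most 6, and its interior vertices have degree at most 4.

\begin{lemma}\label{l:force}
If $X(L)$ embeds in a group $G$, then $L$ has a realisation in $G$.
\end{lemma}

\begin{proof}
Identify $X(L)$ with its image in a minimal Cayley graph $\Cay(G,C)$, and define $N$ as in Lemma~\ref{l:colour}. Every edge of a tie lies in a triangle, so the two ends of a tie lie in the same left coset of $N$. Hence all hubs lie in one left coset. Likewise, for each $y$, all the middle vertices listed for $y$ in step 4) lie in one left coset.

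Each edge from a hub to a middle vertex lies in a $K_{2,3}$, so its colour does not have order 3. By Lemma~\ref{l:colour}(3), all edges from hubs to the middle vertices listed for $y$ have the same colour, say $c_y$.

Let $e=uv$ have label $y$. The vertices $e_1$ and $e_2$ are distinct and are joined to $u$ by edges of colour $c_y$, so $\{e_1,e_2\}=\{uc_y,uc_y^{-1}\}$. The vertex $v\ne u$ is joined to both of them by edges of colour $c_y$, so $v=uc_y^2=uc_y^{-2}$. Therefore the elements $z_y=c_y^2$ satisfy $z_y^2=1$. Together with the inclusion of the hubs in $G$, they realise $L$.
\end{proof}

For the converse, we give each generator a coordinate of its own in an abelian direct factor. This ensures minimality, and it also lets us tell the vertices apart.

\begin{lemma}\label{l:build}
If $L$ has a realisation in a group in $\cls$, then $X(L)$ has an induced embedding in a group in $\cls$.
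\end{lemma}

\begin{proof}
Let $\phi$ and $(z_y)_{y\in Y}$ realise $L$ in $K\in\cls$. Put $K_0=K\times\grp{\zeta}$, where $\zeta$ has order 2. Setting $\phi(v^*)=\phi(v)\zeta$ extends $\phi$ injectively to the spare vertices. Regard $K_0$ as the diagonal subgroup of $K_1=K_0^2\rtimes\grp{\iota}$, where the involution $\iota$ swaps the factors. Then $x_y=(z_y,1)\iota$ satisfies $x_y^2=z_y$, and so has order 4. Let $K_2=K_1^*$ be given by Lemma~\ref{l:wreath} with $p=3$.

Let $E$ be the vector space over $\F_2$ with basis $\{\varepsilon_y,\varepsilon'_y:y\in Y\}$. Let $F$ be the vector space over $\F_3$ with a basis vector $\eta_{\tau,i}$ for each tie $\tau$ and $1\le i\le4$. We define a map $f$ from $V(X(L))$ to the group $D=K_2\times E\times F\in\cls$.

\smallskip
{\bf Hubs, spare vertices and middle vertices.}
For a hub or spare vertex $v$, put $f(v)=(\phi(v),0,0)$. For $y\in Y$ define
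\[
c_y=(x_y,\varepsilon_y,0)\quad\text{and}\quad c'_y=(x_y,\varepsilon'_y,0).
\]
Both elements have order 4 and square $(z_y,0,0)$. For each edge $e=uv$ with label $y$, choose one end $u$ and put
\[
f(e_1)=f(u)c_y,\qquad f(e_2)=f(u)c_y^{-1},\qquad f(e_3)=f(u)c'_y.
\]
Then $f(v)=f(e_1)c_y=f(e_2)c_y^{-1}=f(e_3)c'_y$.

\smallskip
{\bf Ties.}
Let $\tau$ be a tie from $p$ to $q$. The elements $f(p)$ and $f(q)$ have the same $E$-coordinate, so $f(p)^{-1}f(q)=(g,0,0)$ with $g\in K_1$. Write $g=W(a_1,a_2,a_3,a_4)$ with $a_i\in K_2$ and $a_i^3=1$, and define
\[
s_{\tau,i}=(a_i,0,\eta_{\tau,i})\qquad(1\le i\le4).
\]
These elements have order 3, and $W(s_{\tau,1},\dots,s_{\tau,4})=(g,0,0)$ because $W$ has exponent sum zero in each letter. Let $f(p_j)$ be $f(p)$ times the product of the first $j$ letters of this word. This agrees with the existing definition for $j=0$ and $j=8$. If the $j$-th letter is $s^{\pm1}$, let $f(q_j)$ be the element of $f(p_{j-1})\grp{s}$ other than $f(p_{j-1})$ and $f(p_j)$.

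The $F$-coordinates of these elements lie in $F_\tau=\grp{\eta_{\tau,1},\dots,\eta_{\tau,4}}$, and are listed in Table~\ref{tab:tie}. Those of the fifteen interior vertices are distinct and nonzero. We also need the following property.
\begin{enumerate}
\item[$(*)$] Two vectors in Table~\ref{tab:tie} that differ in exactly one entry appear together in some column.
\end{enumerate}
Indeed, the vectors of the $p_j$ form an induced 8-cycle in the cube $\{0,1\}^4$. The vector of $q_j$ has exactly one entry 2, so the only vectors in $\{0,1\}^4$ at distance one from it are those of $p_{j-1}$ and $p_j$. Finally, the vectors of any two of the $q_j$ differ in at least two entries.

\begin{table}[ht]
\begin{center}
{\small
\begin{tabular}{l||c|c|c|c|c|c|c|c}
$j$&1&2&3&4&5&6&7&8\\\hline\hline
$p_{j-1}$&0000&1000&1100&1110&1111&1011&0011&0010\\
$p_j$&1000&1100&1110&1111&1011&0011&0010&0000\\
$q_j$&2000&1200&1120&1112&1211&2011&0012&0020\\\hline
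\end{tabular}}
\caption{\label{tab:tie}The $F$-coordinates of the eight triangles of a tie.}
\end{center}
\end{table}

\smallskip
{\bf Minimality.}
Let $C$ consist of all the elements $c_y$, $c'_y$ and $s_{\tau,i}$, and put $G=\grp{C}\in\cls$. Each element of $C$ is nonzero in a coordinate of $E\times F$ in which all the other elements vanish. Hence $C$ is a minimal generating set of $G$.

Join each $d\in D$ to $dc$ for all $c\in C$. The components of the resulting graph are the left cosets of $G$, and each is isomorphic to $\Cay(G,C)$. By construction, $f$ takes edges to edges. Since $X(L)$ is connected, its image lies in one component. It remains to show that $f$ is injective and that its image spans no further edges.

\smallskip
{\bf Injectivity.}
An interior vertex is determined by its $F$-coordinate, which is nonzero. All other vertices have $F$-coordinate zero. Among these, the hubs and spare vertices are the ones with $E$-coordinate zero, and they are separated by $\phi$.

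Suppose that two middle vertices have the same image $d$. The $E$-coordinate of $d$ determines the colour $c\in\{c_y,c'_y\}$ of their edges to hubs, and these hubs have images $dc$ and $dc^{-1}$. As $L$ is simple, both middle vertices belong to the same edge $e$ of $L$. But $f(e_1)$, $f(e_2)$ and $f(e_3)$ are distinct, so the two vertices coincide.

\smallskip
{\bf No further edges.}
Suppose that $d$ and $dc$ are both in the image of $f$, where $c\in C$.

First let $c\in\{c_y,c'_y\}$. Then $d$ and $dc$ are distinct and have the same $F$-coordinate, which must therefore be zero. So each of their $E$-coordinates is zero or a basis vector. These coordinates differ by the $E$-coordinate of $c$, so one of $d,dc$ is the image of a middle vertex whose edges to hubs have colour $c$. Those two edges are the only edges of colour $c$ at that vertex. Hence $\{d,dc\}$ is the image of an edge.

Now let $c=s_{\tau,i}$. The $F$-coordinates of $d$ and $dc$ differ by $\eta_{\tau,i}$, and each of them lies in $F_{\tau'}$ for some tie $\tau'$. It follows that both lie in $F_\tau$. By $(*)$ they appear in one column of Table~\ref{tab:tie}, and the triangle of $\tau$ for that column has colour $c$. At least one of the two coordinates is nonzero, so $d$ or $dc$ is the image of an interior vertex of that triangle. The image of the triangle is then the coset $d\grp{c}$, so again $\{d,dc\}$ is the image of an edge.
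\end{proof}

\section{The pattern defined by a presentation}

Let $\Gamma=\grp{A\mid R}$ be a finite presentation and $w$ a word in its generators. We may assume that $A$, $w$ and all the relators are nonempty; words need not be reduced. Two adjustments are needed to express this data as a pattern. The labels of a pattern stand for involutions, and the vertices of a pattern must stay distinct, even though subwords of a relator may vanish.

For the first adjustment, introduce four labels $y_{a,1},\dots,y_{a,4}$ for each $a\in A$, and let $Y_0$ be the set of all these labels. For a word $u$ in the generators, let $\bar u$ be obtained by replacing each letter $a$ with
\[
y_{a,1}\,y_{a,2}\,y_{a,3}\,y_{a,4}\,y_{a,2}\,y_{a,1}\,y_{a,4}\,y_{a,3},
\]
and each letter $a^{-1}$ with the reverse of this word. Note that $\bar u$ has even length.

For the second, let $M$ be the greatest length of $\bar u$ for $u\in R\cup\{w\}$, and introduce further labels $T=\{t_1,\dots,t_M\}$. If $\bar u=y_1y_2\cdots y_m$, define
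\[
\hat u=(t_1y_1)(t_2y_2)\cdots(t_my_m)\,t_1t_2\cdots t_m.
\]
The \myem{pattern defined by $\Gamma$ and $w$}, denoted $L(\Gamma,w)$, is the disjoint union of
\begin{itemize}
\item a cycle whose labels spell $\hat r$, for each $r\in R$;
\item a path whose labels spell $\hat w$;
\item a 4-cycle whose labels spell $tyty$, for each pair $\{t,y\}$ of distinct labels in $Y_0\cup T$ with $t\in T$.
\end{itemize}

\begin{lemma}\label{l:pattern}
The pattern $L(\Gamma,w)$ has a realisation in a group in $\cls$ if and only if there is a homomorphism $\theta$ from $\Gamma$ to a group in $\cls$ with $\theta(w)\ne1$.
\end{lemma}

\begin{proof}
Suppose that there is a realisation in $K$, and evaluate words by substituting $z_y$ for $y$. The 4-cycles show that each $z_t$ with $t\in T$ commutes with every $z_y$. Each label in $T$ occurs twice or not at all in $\hat u$, so $\hat u$ and $\bar u$ have the same value. Let $\theta(a)$ be the value of $\bar a$. Since $z_y^2=1$ for all $y$, reversing a word inverts its value, so $\bar u$ has value $\theta(u)$ for every word $u$. The cycles for the relators show that $\theta$ defines a homomorphism $\Gamma\to K$. The ends of the path have distinct images, so $\theta(w)\ne1$.

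Conversely, suppose that $\theta\colon\Gamma\to K\in\cls$ satisfies $\theta(w)\ne1$. Apply Lemma~\ref{l:wreath} with $p=2$ to choose an element $b_y\in K^*$ with $b_y^2=1$ for each $y\in Y_0$, in such a way that $\bar a$ evaluates to $\theta(a)$ for all $a\in A$. Number the components of the pattern from $0$ to $n-1$. Let $V$ be the vector space over $\F_2$ with basis $T$, and work in
\[
K^*\times\F_2\times V\times\Z/n\Z\in\cls.
\]
Put $z_y=(b_y,1,0,0)$ for $y\in Y_0$, and $z_t=(1,0,t,0)$ for $t\in T$. Each of these elements has order 2, and $\hat u$ evaluates to $(\theta(u),0,0,0)$. Map the initial vertex of component $j$ to $(1,0,0,j)$, and map the other vertices by following the labels. All the cycles close up, so we need only check injectivity.

Different components are separated by the last coordinate. The vertices of a 4-cycle have distinct images because $z_t$ and $z_y$ are distinct commuting involutions. Along $\hat u$, the $V$-coordinate is $t_1+\dots+t_j$ at both ends of the edge for $y_j$. On the final stretch it takes the values $t_{j+1}+\dots+t_m$ for $1\le j<m$, and it is zero at the start and finish. These vectors are distinct, apart from the repetitions just described. The two ends of the edge for $y_j$ are separated by the $\F_2$-coordinate. The start and finish are the same vertex on a cycle, and on the path they are separated because $\theta(w)\ne1$.
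\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Put $X(\Gamma,w)=X(L(\Gamma,w))$. This graph can be constructed from the input and has maximum degree at most 8. Clearly b) implies a). By Lemmas~\ref{l:force} and~\ref{l:pattern}, a) implies c). By Lemmas~\ref{l:pattern} and~\ref{l:build}, c) implies b).
\end{proof}

\section{An example that needs an infinite group}

Baumslag \cite{Bau69} proved that the group
\[
B=\grp{a,b\mid b^{-2}a^{-1}b^{-1}aba^{-1}ba}
\]
is not cyclic, but that $b$ maps to the identity in each of its finite quotients. In particular, $b\ne1$ in $B$.

\begin{lemma}\label{l:example}
The graph $X(B,b)$ has an induced embedding in an infinite group, but no embedding in a finite group.
\end{lemma}

\begin{proof}
For the class of all groups, condition c) of Theorem~\ref{t:transfer} holds with $\theta$ the identity map. So there is an induced embedding in some group $G$. For the class of finite groups, condition c) fails. So there is no embedding in a finite group, and $G$ must be infinite.
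\end{proof}

The example is explicit, although we have not tried to make it small. The relator has length 9, so $M=72$ and the pattern has 80 labels, 12769 vertices and 12768 edges. The graph $X(B,b)$ therefore has 50993 ties and 828737 vertices. The generating set constructed in Lemma~\ref{l:build} is finite, so the infinite Cayley graph containing it has finite valency.

\section{The outcome}

We use two classical undecidability results. In both, the input is a finite presentation $\Gamma$ and a word $w$. By the theorem of Novikov \cite{Nov55} and Boone \cite{Boo59}, no algorithm decides whether $w\ne1$ in $\Gamma$. By the theorem of Slobodskoi \cite{Slo81}, see also \cite{BW15}, no algorithm decides whether $w$ has a nontrivial image in some finite quotient of $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Part 1) is Lemma~\ref{l:example}. By Theorem~\ref{t:transfer}, the graph $X(\Gamma,w)$ embeds in some group if and only if $w\ne1$ in $\Gamma$. This proves part 3).

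For part 2), consider the free product $\Gamma*B$ and the graph $X=X(\Gamma*B,wb)$. The projection onto $B$ takes $wb$ to $b\ne1$, so $X$ always has an induced embedding in some group. On the other hand, every homomorphism from $\Gamma*B$ to a finite group kills $b$. Hence $wb$ has a nontrivial image in a finite quotient of $\Gamma*B$ if and only if $w$ has one in a finite quotient of $\Gamma$. By Theorem~\ref{t:transfer}, this happens precisely when $X$ embeds in a finite group. Part 2) now follows from Slobodskoi's theorem.

The statements for induced embeddings follow from the equivalence of a) and b) in Theorem~\ref{t:transfer}.
\end{proof}

It follows that Babai's colouring condition cannot be strengthened to any decidable condition that is both necessary and sufficient. Even an infinite list of obstructions cannot be produced effectively.

\begin{corollary}
\begin{enumerate}
\item[\rm 1)] The finite graphs that embed in finite groups cannot be characterised by a recursively enumerable list of forbidden subgraphs.
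\item[\rm 2)] There is no computable function $h$ such that every graph on $n$ vertices that embeds in a finite group embeds in one of order at most $h(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
If a graph embeds in a finite group, then a search through all finite groups will find an embedding. Given a list as in 1), we could search simultaneously for a forbidden subgraph, and one of the two searches would stop. Given a function as in 2), we could stop the first search at order $h(n)$. Either possibility contradicts Theorem~\ref{t:main}(2).
\end{proof}

We end with two remarks. First, Theorem~\ref{t:transfer} also separates classes of finite groups. If $\Gamma$ presents $A_5$ and $w\ne1$, then $X(\Gamma,w)$ embeds in a finite group but in no finite soluble group. Second, our argument leaves some cases open. We do not know whether the degree bound 8 can be lowered to 3. Nor do we treat Babai's wider class of semiminimal Cayley graphs, in which the generators are ordered and each is only required to lie outside the subgroup generated by its predecessors. Triangles in such graphs need not be monochromatic, so Lemma~\ref{l:colour} does not apply to them.

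\begin{thebibliography}{99}

\bibitem{Bab78} L.~Babai, Chromatic number and subgraphs of Cayley graphs, in: Theory and Applications of Graphs, Lecture Notes in Math. 642, Springer, 1978, 10--22.

\bibitem{Bab95} L.~Babai, Automorphism groups, isomorphism, reconstruction, in: Handbook of Combinatorics, Vol.~2, Elsevier, 1995, 1447--1540.

\bibitem{BS85} L.~Babai and V.\,T.~S\'os, Sidon sets in groups and induced subgraphs of Cayley graphs, European J. Combin. 6 (1985), 101--114.

\bibitem{Bau69} G.~Baumslag, A non-cyclic one-relator group all of whose finite quotients are cyclic, J. Austral. Math. Soc. 10 (1969), 497--498.

\bibitem{Boo59} W.\,W.~Boone, The word problem, Ann. of Math. 70 (1959), 207--265.

\bibitem{BW15} M.\,R.~Bridson and H.~Wilton, The triviality problem for profinite completions, Invent. Math. 202 (2015), 839--874.

\bibitem{BW17} M.\,R.~Bridson and H.~Wilton, Undecidability and the developability of permutoids and rigid pseudogroups, Forum Math. Sigma 5 (2017), e10.

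\bibitem{DW18} H.~Dietrich and I.\,M.~Wanless, Small partial Latin squares that embed in an infinite group but not into any finite group, J. Symbolic Comput. 86 (2018), 142--152.

\bibitem{GK24} I.~Garc\'ia-Marco and K.~Knauer, Coloring minimal Cayley graphs, arXiv:2405.19543.

\bibitem{HJ12} R.~Hirsch and M.~Jackson, Undecidability of representability as binary relations, J. Symbolic Logic 77 (2012), 1211--1244.

\bibitem{KS25} K.~Knauer and A.~Soto G\'omez, What is and is not inside a Cayley graph?, arXiv:2506.14088.

\bibitem{NN59} B.\,H.~Neumann and H.~Neumann, Embedding theorems for groups, J. London Math. Soc. 34 (1959), 465--479.

\bibitem{Nov55} P.\,S.~Novikov, On the algorithmic unsolvability of the word problem in group theory, Trudy Mat. Inst. Steklov. 44 (1955), 3--143.

\bibitem{Slo81} A.\,M.~Slobodskoi, Undecidability of the universal theory of finite groups, Algebra i Logika 20 (1981), 207--230.

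\bibitem{Spe83} J.~Spencer, What's not inside a Cayley graph, Combinatorica 3 (1983), 239--241.

\end{thebibliography}

\end{document}
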